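\documentclass[a4paper, 11pt]{amsart}

\title[Categorical blow-up formula for arbitrary surfaces]{Categorical blow-up formula for arbitrary surfaces and their canonical bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tot}{Tot}
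\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\SSupp}{SS}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\DT}{\mathcal{DT}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\hatS}{\hat{S}}

\begin{document}

\begin{abstract}
Koseki decomposed the derived category of the moduli space of stable sheaves on a blown-up surface, assuming that rank and degree are coprime and, in higher rank, that the surface is del Pezzo, K3, or abelian. We prove his formula for every smooth projective surface and every Chern character of positive rank, using derived stacks of slope semistable sheaves. We then show that the decomposition respects singular supports. This gives the same formula for the Donaldson--Thomas categories of the canonical bundles, and answers a question of Koseki.

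For the classical moduli schemes, the formula holds when they have the expected dimension, and we show that it fails in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=======================================================================
\section{Introduction}
\subsection{Main Results}
Let $S$ be a smooth projective surface with an ample divisor $H$. Let $f \colon \hatS \to S$ be the blow-up at a point $o$, with exceptional curve $C$. The generating series counting sheaves on $\hatS$ and on $S$ differ by a factor that does not depend on $S$ (\cite{yos96, ny11}). For sheaves of rank $r$ with $c_1.C=d$, the factor for Euler characteristics is the limit $m \to \infty$ of
\begin{equation} \label{eq:A}
\sum_{j \geq 0} A^m_{r,d}(j)q^j \coloneqq
\sum_{\substack{a_1, \dots, a_r \in \bZ_{\geq -m} \\ a_1+\cdots+a_r=d}} \
\prod_{\alpha=1}^r \left( q^{a_\alpha(a_\alpha+1)/2}
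\prod_{l=1}^{m+a_\alpha}\frac{1}{1-q^l} \right).
\end{equation}
We write $A^\infty_{r,d}(j)$ for the coefficients of the limit. A finite $m$ corresponds to Nakajima--Yoshioka's moduli space $M^m(v)$ of $m$-stable sheaves on $\hatS$. The value $m=\infty$ corresponds to the Gieseker moduli space $M^\infty(v)=M_{\hatS}(v)$ for the polarization $f^*H-\epsilon C$, $0<\epsilon \ll 1$.

For a Chern character $w=(r,c,s)$ on $S$ with $r>0$, put $w(j) \coloneqq w+(0,0,j)$. Koseki \cite[Theorem 5.4]{kos21} lifted the case $d=0$, $0 \leq m \leq \infty$, to a semi-orthogonal decomposition (SOD)
\begin{equation} \label{eq:koseki}
D^b(M^m(f^*w))=\left\langle
A^m_{r,0}(j)\mbox{-copies of } D^b(M_S(w(j))) \colon j \geq 0
\right\rangle
\end{equation}
under two hypotheses:
\begin{enumerate}
\item[(a)] $\gcd(r, H.c)=1$;
\item[(b)] $(r,c)=(1,0)$, or $S$ is a del Pezzo, K3, or abelian surface.
\end{enumerate}
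He asked for a version on an arbitrary surface, and suggested Toda's Donaldson--Thomas (DT) categories of $\Tot(\omega_S)$ as a framework \cite[Section 1.4 (2)]{kos21}.

We remove both hypotheses, allow any $d$, and also prove the formula for DT categories. Let $\fM_S(w)$ and $\fM^\infty(v)=\fM_{\hatS}(v)$ be the derived stacks of torsion-free sheaves that are slope semistable for $H$ and $f^*H$, respectively. Let $\fM^m(v)$ be the analogue of $M^m(v)$ (Definition \ref{def:stacks}). Let $\DT_S(w)$ and $\DT^m(v)$ be the DT categories of the corresponding stacks of slope semistable Higgs sheaves, that is, of two-dimensional sheaves on $\Tot(\omega_S)$ and $\Tot(\omega_{\hatS})$ (Definition \ref{def:DT}).

\begin{thm}[Theorems \ref{thm:sod} and \ref{thm:DT}] \label{thm:intro1}
Let $S$ be any smooth projective surface and $w$ any Chern character of rank $r>0$. Let $d \in \bZ$ and $v=f^*w-d\ch(\mcO_C(-1))$. For every $m \in \bZ \cup \{\infty\}$ there are finite SODs
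\begin{align}
D^b(\fM^m(v))&=\left\langle
A^m_{r,d}(j)\mbox{-copies of } D^b(\fM_S(w(j))) \colon j \geq 0
\right\rangle, \label{eq:main1} \\
\DT^m(v)&=\left\langle
A^m_{r,d}(j)\mbox{-copies of } \DT_S(w(j)) \colon j \geq 0
\right\rangle. \label{eq:main2}
\end{align}
\end{thm}

Every Chern character of positive rank on $\hatS$ is of this form. Under (a), slope semistability agrees with Gieseker stability on both surfaces, also for Higgs sheaves (Lemma \ref{lem:epsilon}). When $K_S.H>0$, the sheaf underlying a stable Higgs sheaf can be unstable, so (\ref{eq:main2}) involves sheaves that do not appear in (\ref{eq:main1}).

Theorem \ref{thm:intro1} uses derived structures and slope semistability, whereas (\ref{eq:koseki}) is about classical Gieseker moduli spaces. The next theorem recovers (\ref{eq:koseki}) under a weaker hypothesis than (b), and shows that neither change can be omitted in general.

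\begin{thm}[Theorem \ref{thm:classical}, Propositions \ref{prop:counter1} and \ref{prop:counter2}] \label{thm:intro2}
\leavevmode
\begin{enumerate}
\item Assume (a), and that each $M_S(w(j))$ with $j \geq 0$ is empty or of the expected dimension. Then (\ref{eq:koseki}) holds, as does its analogue for every $d$.
\item There are a triple cover $S$ of $\bP^2$ and a rank two class $w$ satisfying (a) for which (\ref{eq:koseki}) is false for $m=\infty$, whatever the multiplicities.
\item Without (a), the formula (\ref{eq:koseki}) for Gieseker semistable sheaves is false for $S=\bP^2$ and $m=\infty$, for moduli spaces and for moduli stacks.
\end{enumerate}
\end{thm}

%=======================================================================
\subsection{Sketch of the proof}
For (\ref{eq:main1}) we follow Koseki's strategy of iterating the Quot formula, in the form proved by Jiang \cite{jia23} over an arbitrary derived base. Orlov's decomposition of $D^b(\hatS)$ identifies $\fM^0(v)$ and $\fM^1(v)$ with derived Grassmannians over a stack of torsion-free sheaves on $S$. Stability plays no role in this. We can therefore work with all sheaves whose maximal slope is at most a given constant, which is what the DT categories require.

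A DT category is a Verdier quotient defined by a condition on singular supports, and a point of a singular support is a Higgs sheaf. The difficulty in (\ref{eq:main2}) is that a Higgs field on a sheaf $E$ on $\hatS$ has values in $f^*\omega_S(C)$, so it need not induce a Higgs field on $f_*E$. We compare Higgs fields away from $C$ instead. Pairing them with deformations concentrated at one point $x \neq o$, we show that all our functors and their right adjoints preserve singular supports after restricting the Higgs sheaves to $S \setminus \{o\}$ (Theorem \ref{thm:support}). Slope semistability depends only on this restriction.

%=======================================================================
\subsection{Related works}
\begin{enumerate}
\item The Grassmannian structures on $M^0(v)$ and $M^1(v)$, and the stabilization of $M^m(v)$, are due to Nakajima--Yoshioka \cite{ny11} under (a). Zhao \cite{zha24} used derived Grassmannians for them in rank one.

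\item The Quot formula was conjectured by Jiang and proved by Toda \cite{tod21} over a smooth base. Jiang \cite{jia23} proved the version used here, and expected it to apply to Koseki's question. Jiang--Zong \cite{jz26} give another approach to it.

\item The closest work is that of Jiang--Li--Zhao \cite{jlz25}. Under (a), and for all $d$, they combine \cite{ny11} and \cite{jia23} to obtain a blow-up formula with an affine $\mathfrak{gl}_r$-action. It holds for Grothendieck groups on any surface, and for several other theories when $K_S \cong \mcO_S$ or $K_S.H<0$. The coprime case of (\ref{eq:main1}) should be regarded as implicit in their work. They leave open the contribution of Higgs sheaves with nonzero field. What we add is the non-coprime case, the results on singular supports and DT categories, and Theorem \ref{thm:intro2}.

\item Toda \cite{tod15} proved a numerical blow-up formula for DT type invariants of $\Tot(\omega_S)$, of which (\ref{eq:main2}) is a categorical counterpart. The method of descending functors to DT categories by estimating singular supports is also his \cite{tod24}.
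\end{enumerate}

%=======================================================================
\subsection{An open question}
Theorem \ref{thm:intro2} (3) disproves the Gieseker version of the formula for non-coprime classes, and we do not obtain a replacement for it. Is there one whose components are products of categories attached to sheaves of smaller rank on $S$?

%=======================================================================
\subsection{Plan of the paper}
Section \ref{sec:quot} states the results we use on derived Grassmannians and singular supports. Section \ref{sec:moduli} introduces the moduli stacks, and Section \ref{sec:grass} identifies them with derived Grassmannians. The SODs (\ref{eq:main1}) and (\ref{eq:main2}) are proved in Sections \ref{sec:formula} and \ref{sec:DT}. Section \ref{sec:classical} treats the classical moduli spaces.

\begin{NaC}
The ground field is $\bC$, and points are $\bC$-points. For a derived stack $X$, the category $D^b(X)$ consists of the complexes with bounded coherent cohomology. Degrees are cohomological. Pull-backs, push-forwards, restrictions to closed subschemes, and duals of complexes are derived. The discriminant of a class $(r,c,s)$ is $\Delta=c^2-2rs$.
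\end{NaC}

%=======================================================================
\section{The Quot formula and singular supports} \label{sec:quot}
Let $X$ be a derived Artin stack locally of finite presentation, and $\mcG$ a perfect complex on $X$ of rank $r \geq 0$ and Tor-amplitude in $[-1,0]$. The {\it derived Grassmannian} $\Gr_X(\mcG; d)$ classifies maps from $\mcG$ to a vector bundle of rank $d$ that are surjective on $\mcH^0$. It is proper and quasi-smooth over $X$ \cite{jia22}. It equals $X$ for $d=0$ and is empty for $d<0$. The same applies to $\mcG^\vee[1]$.

\begin{thm}[{\cite[main theorem and Section 2]{jia23}}] \label{thm:quot}
For $d>0$ there is an SOD
\[
D^b(\Gr_X(\mcG; d))=\left\langle
\binom{r}{i}\mbox{-copies of } D^b(\Gr_X(\mcG^\vee[1]; d-i)) \colon
0 \leq i \leq \min\{r,d\}
\right\rangle.
\]
Each embedding has the form $\Phi=p_{+*}(p_-^*(-) \otimes \mcP)$. Here
\begin{equation} \label{eq:incidence}
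\Gr_X(\mcG^\vee[1]; d-i) \xleftarrow{\ p_-\ } I \xrightarrow{\ p_+\ } \Gr_X(\mcG; d)
\end{equation}
is a diagram over $X$ whose formation commutes with base change, the maps $p_\pm$ are schematic, proper and quasi-smooth, and $\mcP$ is a perfect complex on $I$.
\end{thm}

The relative dualizing complex of $p_+$ is a shifted line bundle. Hence $\Phi$ has a right adjoint of the same shape:
\begin{equation} \label{eq:adjoint}
\Phi^R=p_{-*}(p_+^*(-) \otimes \omega_{p_+} \otimes \mcP^\vee).
\end{equation}

Now suppose that $X$ is quasi-smooth. The points of its stack of singularities $\Sing(X)$ are the pairs $(x,\eta)$ with $x \in X$ and $\eta \in H^1(\bT_{X,x})^\vee$. Each $M \in D^b(X)$ has a {\it singular support} $\SSupp(M) \subset \Sing(X)$, which is closed and conical \cite{ag15}. For a map $g \colon X \to Y$, a point $x \in X$, and $\eta \in H^1(\bT_{Y,g(x)})^\vee$, put $g^\sharp\eta \coloneqq \eta \circ H^1(dg_x)$.

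\begin{prop}[{\cite[Section 4, Proposition 7.1.3, Section 8]{ag15}}] \label{prop:AG}
The singular support is not enlarged by shifts, by passing to summands, or by tensoring with perfect complexes. The singular support of the cone of $M \to M'$ lies in $\SSupp(M) \cup \SSupp(M')$. If $g \colon X \to Y$ is a schematic, proper, quasi-smooth map of quasi-smooth stacks, then:
\begin{enumerate}
\item every point of $\SSupp(g^*N)$ has the form $(x, g^\sharp\eta)$ with $(g(x),\eta) \in \SSupp(N)$;
\item for every $(y,\eta) \in \SSupp(g_*M)$ there is a point $x$ over $y$ with $(x,g^\sharp\eta) \in \SSupp(M)$.
\end{enumerate}
\end{prop}

No closures are needed in (1) and (2): the map $g^\sharp$ is a closed embedding because $g$ is quasi-smooth, and $\Sing(Y) \times_Y X \to \Sing(Y)$ is proper.

%=======================================================================
\section{Moduli stacks on the blow-up} \label{sec:moduli}
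Put $U \coloneqq S \setminus \{o\}=\hatS \setminus C$ and $L \coloneqq \mcO_C(-1)$. Fix $w=(r,c,s) \in H^{2*}(S,\bQ)$ with $r \in \bZ_{>0}$. For $j,d \in \bZ$, put
\[
v(j,d) \coloneqq f^*w(j)-d\ch(L)=(r,\ f^*c-dC,\ s+j+d/2).
\]
A direct computation gives
\begin{equation} \label{eq:classes}
v(j,d).e^{C}=v(j+d,d-r), \qquad \Delta(v(j,d))=\Delta(w)-2rj-d(d+r).
\end{equation}

A {\it Higgs sheaf} on a smooth surface $Z$ is a pair $(E,\phi)$, where $E$ is a coherent sheaf and $\phi \in \Hom(E,E \otimes \omega_Z)$. For torsion-free $E$, its slope semistability is tested on saturated $\phi$-invariant subsheaves. Unless another class is named, slopes are taken with respect to $H$ on $S$ and on $U$, and with respect to $f^*H$ on $\hatS$. This makes sense on $U$ because $\mathrm{Pic}(U)=\mathrm{Pic}(S)$. Restriction to $U$ gives a slope-preserving bijection on saturated subsheaves of a torsion-free sheaf, and also on the invariant ones. Hence $\mu_{\max}$ and slope semistability depend only on the restriction to $U$.

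\begin{lem} \label{lem:bogomolov}
Let $D$ be an ample $\bQ$-divisor on a smooth projective surface $Z$. Let $G$ be a torsion-free sheaf of rank at most $r$, and put $\delta \coloneqq \mu_{\max}(G)-\mu_{\min}(G)$, with slopes taken for $D$.
\begin{enumerate}
\item We have $\Delta(G) \geq -r^2\delta^2/D^2$.
\item If $G$ underlies a slope semistable Higgs sheaf, then $\delta \leq (r-1)\max\{0,K_Z.D\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Both statements are standard. For a filtration of $G$ with factors $G_i$ of ranks $r_i>0$, we have
\begin{equation} \label{eq:disc}
\frac{\Delta(G)}{\rk G}=\sum_i \frac{\Delta(G_i)}{r_i}
-\frac{1}{\rk G}\sum_{i<k}r_ir_k\left(\frac{c_1(G_i)}{r_i}-\frac{c_1(G_k)}{r_k}\right)^2.
\end{equation}
Apply this to the Harder--Narasimhan filtration. Bogomolov's inequality and the Hodge index theorem give (1). In (2), no proper nonzero step $G'$ of that filtration is invariant, so the map $G' \to (G/G') \otimes \omega_Z$ is nonzero. Thus consecutive slopes differ by at most $K_Z.D$.
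\end{proof}

Statement (2), with $Z=S$ and $D=H$, also holds for torsion-free Higgs sheaves on $U$, because their double duals extend to Higgs bundles on $S$.

We fix a real number $b \geq H.c/r$ and omit it from the notation. The stacks of the introduction are those with $b=H.c/r$.

\begin{defin} \label{def:stacks}
A coherent sheaf $E$ on $S$ or $\hatS$ is {\it $b$-bounded} if $E|_U$ is torsion-free and $\mu_{\max}(E|_U) \leq b$.
\begin{enumerate}
\item $\fM_S(w)$ and $\fM^\infty(v)=\fM_{\hatS}(v)$ parametrize the $b$-bounded torsion-free sheaves on $S$ and $\hatS$ with Chern characters $w$ and $v$.
\item For $m \in \bZ$, $\fM^m(v)$ parametrizes the $b$-bounded sheaves $E$ on $\hatS$ with $\ch(E)=v$ and
\[
\Hom(E,\mcO_C(-m-1))=0, \qquad \Hom(\mcO_C(-m),E)=0.
\]
\end{enumerate}
\end{defin}

For $b=H.c/r$ and $\gcd(r,H.c)=1$, condition (2) is the $m$-stability of \cite{ny11}.

Let $\fP(Z)$ denote the derived stack of perfect complexes on a smooth projective variety $Z$ \cite{tv07}. Its tangent complex at $E$ is $\RHom(E,E)[1]$, so for a surface $Z$ the open substack of sheaves is quasi-smooth. By \cite[Section 2.3 and Theorem 3.3.7]{hl10}, $\fM_S(w)$ is an open substack of $\fP(S)$ of finite type. Proposition \ref{prop:grass} and Lemma \ref{lem:stabilize} will show the same for $\fM^m(v) \subset \fP(\hatS)$. Tensoring with $\mcO(-mC)$ gives
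\begin{equation} \label{eq:twist}
\fM^{m+k}(v) \cong \fM^k(v.e^{-mC}) \qquad (m,k \in \bZ).
\end{equation}

A sheaf in $\fM_S(w(j))$ has $\mu_{\max}-\mu_{\min} \leq rb-H.c$. By Lemma \ref{lem:bogomolov} (1), there is an integer $j_0$ such that
\begin{equation} \label{eq:j0}
\fM_S(w(j))=\emptyset \quad \mbox{for all } j>j_0.
\end{equation}

The next lemma is only needed for the comparison with Gieseker stability. The case $\phi=0$ is well known, and we use the usual argument.

\begin{lem} \label{lem:epsilon}
Suppose that $\gcd(r,H.c)=1$, and let $v=v(0,d)$. For all sufficiently small rational $\epsilon>0$, the following conditions on a torsion-free Higgs sheaf $(E,\phi)$ on $\hatS$ with $\ch(E)=v$ are equivalent: slope semistability for $f^*H$; Gieseker semistability for $H_\epsilon \coloneqq f^*H-\epsilon C$; slope stability for $H_\epsilon$.
\end{lem}
\begin{proof}
Fix a rational $\epsilon_0>0$ with $H_{\epsilon_0}$ ample. For a saturated invariant subsheaf $0 \neq G \subsetneq E$, put $\xi_G \coloneqq r c_1(G)-\rk(G)c_1(E)$. If there is no such $G$, all three conditions hold. Otherwise put $g(\epsilon) \coloneqq \sup_G \xi_G.H_\epsilon$ for $0 \leq \epsilon \leq \epsilon_0$.

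The pairs $(\xi_G.H_0, \xi_G.H_{\epsilon_0})$ lie in a lattice and are bounded above in both coordinates. By Dickson's lemma, $g$ is the maximum of finitely many of the functions $\xi_G.H_\epsilon$, so it is continuous. Coprimality gives $\xi_G.H_0 \neq 0$ for all $G$, so $g(0) \neq 0$. It suffices to show that the zeros of $g$ lie in a finite set depending only on $v$. Indeed, $g(\epsilon)$ then has the same sign as $g(0)$ for all small $\epsilon$, uniformly in $(E,\phi)$.

Suppose that $g(\epsilon)=\xi_G.H_\epsilon=0$. Then $\epsilon$ is rational, and $G$ and $E/G$ are slope semistable Higgs sheaves for $H_\epsilon$. By Lemma \ref{lem:bogomolov}, their discriminants are bounded below independently of $E$ and $\epsilon$. So (\ref{eq:disc}) bounds $-\xi_G^2$ above in terms of $v$. The form $-\xi^2$ is positive definite on $H_\epsilon^\perp$, uniformly for $\epsilon \in [0,\epsilon_0]$. Hence only finitely many numerical classes $\xi_G$ occur, and each of them determines $\epsilon$.
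\end{proof}

%=======================================================================
\section{Wall-crossing via derived Grassmannians} \label{sec:grass}
Let $T$ be a derived affine scheme. Orlov's blow-up formula \cite{orl92} gives, by base change,
\[
\Perf(\hatS \times T)=\langle L \boxtimes \Perf(T),\ f^*\Perf(S \times T) \rangle.
\]
So an object $E$ of the left hand side is the same as a triangle
\begin{equation} \label{eq:triangle}
f^*F \to E \to L \boxtimes A \to f^*F[1], \qquad F=f_*E.
\end{equation}
Write $F_o \coloneqq F|_{\{o\} \times T}$. The sequence $0 \to \mcO \to \mcO(C) \to L \to 0$ shows that $L^\vee[1] \cong \mcO_C$. Hence
\begin{equation} \label{eq:gluing}
\RHom(L \boxtimes A, f^*F[1]) \cong \RHom(A,F_o).
\end{equation}
Therefore $\fP(\hatS)$ is equivalent to the derived stack of triples $(F,A,\alpha \colon A \to F_o)$. We let $B$ be the cone of $\alpha$. Note that $E$ and $F$ are canonically isomorphic over $U \times T$.

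The following extends \cite[Theorem 4.1]{ny11} to derived stacks of sheaves that need not be stable.

\begin{prop} \label{prop:grass}
Let $X=\fM_S(w(j))$, and let $\mcG$ be the restriction of the universal sheaf to $\{o\} \times X$. Then $\mcG$ is perfect of rank $r$ and Tor-amplitude in $[-1,0]$. For $d \in \bZ$, the stacks $\fM^0(v(j,d))$ and $\fM^1(v(j,d))$ are open in $\fP(\hatS)$, and $E \mapsto f_*E$ induces isomorphisms
\[
\fM^0(v(j,d)) \cong \Gr_X(\mcG^\vee[1]; d), \qquad
\fM^1(v(j,d)) \cong \Gr_X(\mcG; d+r).
\]
\end{prop}
\begin{proof}
A torsion-free sheaf $F$ on $S$ has a locally free resolution of length one. This proves the first claim. It also shows that $f^*F$ is a sheaf, since the pulled back differential is generically injective.

By definition, $\Gr_X(\mcG; d+r)$ is the stack of triples such that $F \in X$, $B$ is a vector bundle of rank $d+r$, and $F_o \to B$ is surjective on $\mcH^0$. Dually, $\Gr_X(\mcG^\vee[1]; d)$ is the stack of triples such that $F \in X$, $A[-1]$ is a vector bundle of rank $d$, and $\alpha$ is injective on $H^{-1}$ at every point. These conditions are open. So both Grassmannians are open substacks of $\fP(\hatS)$, and it remains to determine their points.

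Take $T=\Spec\bC$. We have $\ch(E)=v(j,d)$ if and only if $\ch(F)=w(j)$ and $\chi(A)=-d$, and then $\chi(B)=d+r$. From (\ref{eq:triangle}) we get $A=\RHom(E,L)^\vee$ and $B=\RHom(L,E)[1]$. If $E$ is a sheaf, then $A$ lies in degrees $[-2,0]$ and $B$ in degrees $[-1,1]$. By Serre duality,
\begin{equation} \label{eq:AB}
\begin{aligned}
H^{-2}(A)&=\Hom(\mcO_C,E), & H^0(A)&=\Hom(E,\mcO_C(-1))^\vee, \\
H^{-1}(B)&=\Hom(\mcO_C(-1),E), & H^1(B)&=\Hom(E,\mcO_C(-2))^\vee.
\end{aligned}
\end{equation}

Let $E$ be a point of $\fM^0(v(j,d))$ or $\fM^1(v(j,d))$. Since $\mcO_C(-2) \subset L$ and $\mcO_C$ is a quotient of $L^{\oplus 2}$, in both cases $\Hom(E,\mcO_C(-2))=\Hom(\mcO_C,E)=0$. The Koszul complex shows that $f^*\mcO_o$ has cohomology sheaves $L$ and $\mcO_C$ in degrees $-1$ and $0$. Using $f^!\mcO_o=(f^*\mcO_o)(C)$, we obtain
\[
\Hom(F,\mcO_o[-1])=\Hom(E,\mcO_C(-2))=0, \qquad
\Hom(\mcO_o,F)=\Hom(\mcO_C,E)=0.
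\]
The first equality says that $R^1f_*E=0$, so $F$ is a sheaf. The second says that $F$ has no torsion at $o$. Hence $F \in X$. For $m=0$, (\ref{eq:AB}) shows that $A$ lies in degree $-1$, and $H^{-1}(\alpha)$ is injective because $H^{-2}(B)=0$. For $m=1$, it shows that $B$ lies in degree $0$, and $H^0(F_o) \to B$ is surjective because $H^1(A)=0$. So $E$ is a point of the corresponding Grassmannian.

Conversely, take a point of either Grassmannian. Then both $A$ and $B$ lie in degrees $[-1,0]$. By (\ref{eq:triangle}), $E$ lies in degrees $[-1,0]$, and $N \coloneqq \mcH^{-1}(E)$ is a subsheaf of $L \otimes H^{-1}(A)$. Thus $N$ is a vector bundle on $C$ without sections. The Leray spectral sequence embeds $R^1f_*N$ into the torsion-free sheaf $F$, so $H^1(C,N)=0$ as well. Hence $N$ is a direct sum of copies of $L$. But
\[
\Hom(L,N)=\Ext^{-1}(L,E)=H^{-2}(B)=0,
\]
so $N=0$ and $E$ is a sheaf. It is $b$-bounded because $E|_U=F|_U$, and (\ref{eq:AB}) gives the required vanishings.
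\end{proof}

Put $\fN(j,d) \coloneqq \fM^0(v(j,d))$. By (\ref{eq:classes}) and (\ref{eq:twist}), we have $\fN(j,d) \cong \fM^1(v(j+d,d-r))$. So this stack is a Grassmannian in two ways:

\begin{cor} \label{cor:two}
For all $j,d \in \bZ$, we have
\[
\Gr_{\fM_S(w(j))}(\mcG^\vee[1]; d) \cong \fN(j,d) \cong \Gr_{\fM_S(w(j+d))}(\mcG; d).
\]
In particular, $\fN(j,0) \cong \fM_S(w(j))$, and $\fN(j,d)$ is empty if $d<0$ or $j>j_0$.
\end{cor}

%=======================================================================
\section{Categorical blow-up formula} \label{sec:formula}
\subsection{The recursion}
Define integers $g_d(n)$ by
\[
G(z) \coloneqq \prod_{l=1}^\infty(1+zq^l)^r=\sum_{d,n}g_d(n)z^dq^n.
\]
The functional equation $G(z)=(1+qz)^rG(qz)$ gives
\begin{equation} \label{eq:recursion}
g_d(n)=\sum_{i=0}^{\min\{r,d\}}\binom{r}{i}g_{d-i}(n-d).
\end{equation}
Euler's expansion of $\prod_l(1+zq^l)$ gives
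\begin{equation} \label{eq:euler}
\sum_n g_d(n)q^n=\sum_{\substack{k_1,\dots,k_r \geq 0 \\ k_1+\cdots+k_r=d}} \
\prod_{\alpha=1}^r\left(q^{k_\alpha(k_\alpha+1)/2}\prod_{l=1}^{k_\alpha}\frac{1}{1-q^l}\right).
\end{equation}

\begin{prop} \label{prop:recursion}
For all $j,d \in \bZ$, there is a finite SOD
\[
D^b(\fN(j,d))=\left\langle
g_d(n)\mbox{-copies of } D^b(\fM_S(w(j+n))) \colon n \geq 0
\right\rangle.
\]
Each embedding is a composition of functors from Theorem \ref{thm:quot} and of equivalences induced by (\ref{eq:twist}) and Proposition \ref{prop:grass}.
\end{prop}
\begin{proof}
We use descending induction on $j$. If $j>j_0$ or $d \leq 0$, the claim follows from Corollary \ref{cor:two} and (\ref{eq:j0}). For $d>0$, apply Theorem \ref{thm:quot} over $\fM_S(w(j+d))$. By Corollary \ref{cor:two}, it reads
\[
D^b(\fN(j,d))=\left\langle
\binom{r}{i}\mbox{-copies of } D^b(\fN(j+d,d-i)) \colon 0 \leq i \leq \min\{r,d\}
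\right\rangle.
\]
Since $j+d>j$, the induction hypothesis applies to every component. The multiplicities add up to $g_d(n)$ by (\ref{eq:recursion}).
\end{proof}

\begin{lem} \label{lem:stabilize}
Let $v=v(0,d)$. Then $\fM^m(v)=\fM_{\hatS}(v)$ for $m \gg 0$.
\end{lem}
\begin{proof}
We first show that
\begin{equation} \label{eq:lower}
\fN(j,k) \neq \emptyset \quad \Longrightarrow \quad \Delta(v(j,k)) \geq \Delta(w(j_0)).
\end{equation}
If $\fN(j,k)$ is nonempty, its derived category is nonzero. By Proposition \ref{prop:recursion}, there is an $n$ with $g_k(n) \neq 0$ and $j+n \leq j_0$. By (\ref{eq:euler}) and the Cauchy--Schwarz inequality, $2rn \geq k(k+r)$. Now (\ref{eq:lower}) follows from (\ref{eq:classes}).

Write $v.e^{-mC}=v(j,k)$, so that $k=d+mr$. Twisting preserves the discriminant, so $\Delta(v(j,k+1))=\Delta(v)-2k-r-1$. By (\ref{eq:lower}), for $m \gg 0$ we have $k \geq 0$ and $\fN(j,k+1)=\emptyset$. By Proposition \ref{prop:grass}, every $F \in \fM_S(w(j))$ then satisfies $\dim H^{-1}(F_o) \leq k$, or equivalently $\dim H^0(F_o) \leq k+r$. So the points of either Grassmannian in Proposition \ref{prop:grass}, for the class $v(j,k)$, are exactly the triples with $\dim H^{-1}(F_o)=k$, $A=H^{-1}(F_o)[1]$, and $B=H^0(F_o)$. Hence $\fM^m(v)=\fM^{m+1}(v)$ for all $m \gg 0$.

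Let $E$ be a point of this common stack. Its torsion is supported on $C$. If the torsion were nonzero, it would contain a nonzero $\mcO_C$-module, and then $\Hom(\mcO_C(-m),E) \neq 0$ for $m \gg 0$. So $E$ is torsion-free. Conversely, any given torsion-free sheaf satisfies both vanishings of Definition \ref{def:stacks} (2) for $m \gg 0$.
\end{proof}

\subsection{Main theorem}

\begin{thm} \label{thm:sod}
Let $b \geq H.c/r$, $d \in \bZ$, $v=v(0,d)$, and $m \in \bZ \cup \{\infty\}$. There is a finite SOD
\[
D^b(\fM^m(v))=\left\langle
A^m_{r,d}(j)\mbox{-copies of } D^b(\fM_S(w(j))) \colon j \geq 0
\right\rangle,
\]
with embeddings as in Proposition \ref{prop:recursion}.
\end{thm}
\begin{proof}
Let $m \in \bZ$, and put $t \coloneqq md+rm(m+1)/2$. By (\ref{eq:classes}) and (\ref{eq:twist}),
\begin{equation} \label{eq:reduce}
\fM^m(v) \cong \fN(-t,d+mr).
\end{equation}
By Proposition \ref{prop:recursion}, $D^b(\fM_S(w(j)))$ occurs $g_{d+mr}(j+t)$ times. In the formula (\ref{eq:euler}) for $g_{d+mr}$, substitute $k_\alpha=m+a_\alpha$. Then $a_\alpha \geq -m$, $\sum_\alpha a_\alpha=d$, and
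\[
\sum_\alpha \frac{k_\alpha(k_\alpha+1)}{2}=t+\sum_\alpha\frac{a_\alpha(a_\alpha+1)}{2}.
\]
Comparing with (\ref{eq:A}), we find that $g_{d+mr}(j+t)$ equals $A^m_{r,d}(j)$ for $j \geq 0$ and vanishes for $j<0$.

For $m=\infty$, choose a finite $m$ so large that Lemma \ref{lem:stabilize} applies and that $A^m_{r,d}(j)=A^\infty_{r,d}(j)$ for $0 \leq j \leq j_0$.
\end{proof}

%=======================================================================
\section{Blow-up formula for DT categories} \label{sec:DT}
\subsection{Singular supports away from the exceptional curve}
Let $\fM$ be one of the stacks of Definition \ref{def:stacks}, parametrizing sheaves on $Z=S$ or $Z=\hatS$. Serre duality gives
\[
H^1(\bT_{\fM,E})^\vee=\Ext^2(E,E)^\vee=\Hom(E,E \otimes \omega_Z).
\]
Thus the points of $\Sing(\fM)$ are the Higgs sheaves $(E,\phi)$ with $E \in \fM$. For $M \in D^b(\fM)$, we define a set of isomorphism classes of Higgs sheaves on $U$ by
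\[
\Sigma(M) \coloneqq \{(E|_U,\phi|_U) \colon (E,\phi) \in \SSupp(M)\}/\cong.
\]
The sets $\Sigma(M)$ can be compared for objects on different stacks, and even for different surfaces. They are preserved by the isomorphisms (\ref{eq:twist}), which send $(E,\phi)$ to $(E(-mC),\phi \otimes \id)$.

\begin{lem} \label{lem:residue}
Let $X=\fM_S(w(j))$. Regard the Grassmannians over $X$ as stacks of sheaves on $\hatS$ by Proposition \ref{prop:grass}.
\begin{enumerate}
\item Let $z$ be a point of the stack $I$ in (\ref{eq:incidence}), lying over $F \in X$, and put $E_\pm \coloneqq p_\pm(z)$. Let $\phi_\pm$ be Higgs fields on $E_\pm$ with $p_+^\sharp\phi_+=p_-^\sharp\phi_-$ at $z$. Then $\phi_+|_U=\phi_-|_U$ under the identifications $E_\pm|_U=F|_U$.
\item If $(F,\phi)$ and $(f^*F,\phi')$ correspond under $\Sing(X) \cong \Sing(\fN(j,0))$, then $\phi|_U=\phi'|_U$.
\end{enumerate}
\end{lem}
\begin{proof}
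Choose a point $x \in U$ at which $F$ is locally free. Let $\fR$ be the prestack whose $T$-points are families $F' \in X(T)$ together with an isomorphism between $F'$ and the constant family $F$ over $(S \setminus \{x\}) \times T$. The constant family is a base point of $\fR$.

Recall that $H^1$ of a tangent complex is the set of homotopy classes of pointed maps from $\Spec(\bC \oplus \bC[1])$. The space of deformations of a perfect complex $F$ over this base is the space underlying $\RHom(F,F)[2]$. As $\fR$ is a fiber of the restriction to $S \setminus \{x\}$, we get
\[
H^1(\bT_{\fR})=H^2\big(\mathrm{fib}(\RHom_S(F,F) \to \RHom_{S \setminus \{x\}}(F,F))\big)=H^2_x(\sEnd F).
\]

Let $\mathfrak{Q}$ be the stack of perfect complexes of rank $r$ and Tor-amplitude in $[-1,0]$, and let $X \to \mathfrak{Q}$ classify $\mcG$. The Grassmannians and the diagram (\ref{eq:incidence}) are pulled back from $\mathfrak{Q}$. Since $x \neq o$, the composition $\fR \to X \to \mathfrak{Q}$ is identified with the constant map with value $F_o$. Let $W=X \times_{\mathfrak{Q}} \mathfrak{W}$ be a Grassmannian or $I$, and let $y \in W$ be a point over $F$. We obtain a pointed map
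\[
h_y \colon \fR \to W
\]
whose component in $\mathfrak{W}$ is constant. By construction, $p_\pm \circ h_z=h_{E_\pm}$.

Suppose that $W$ is a Grassmannian and that $y$ is the sheaf $E$ with triple $(F,A,\alpha)$. Then $h_E$ sends $F'$ to the family $E'$ with triple $(F',A \otimes \mcO_T,\alpha)$. Both sides of (\ref{eq:gluing}) are unchanged when $x$ is removed from the surfaces. So $E'$ is identified with the constant family $E$ over $(\hatS \setminus \{x\}) \times T$. Over $U \times T$, the family $E'$ with this trivialization is $F'$ with its given trivialization. Hence $H^1(dh_E)$ is excision followed by forgetting the support:
\[
H^2_x(\sEnd F)=H^2_x(\sEnd E) \to \Ext^2_{\hatS}(E,E).
\]
For $Z=S$ or $\hatS$, the composition of $H^2_x(\omega_Z) \to H^2(Z,\omega_Z)$ with the trace map of Serre duality is the residue $\Res_x$, which depends only on $\mcO_{U,x}$. Therefore, for every Higgs field $\phi$ on $E$,
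\begin{equation} \label{eq:residue}
(h_E^\sharp\phi)(\xi)=\Res_x\tr(\phi \circ \xi), \qquad \xi \in H^2_x(\sEnd F).
\end{equation}
By local duality, this functional determines the germ of $\phi$ at $x$. Since $F|_U$ is torsion-free, it determines $\phi|_U$.

In (1), we have $h_{E_+}^\sharp\phi_+=h_z^\sharp p_+^\sharp\phi_+=h_z^\sharp p_-^\sharp\phi_-=h_{E_-}^\sharp\phi_-$, and the claim follows. For (2), note that (\ref{eq:residue}) also holds for the projection $\fR \to X$ and Higgs fields on $F$. This projection corresponds to $h_{f^*F}$ under $X \cong \fN(j,0)$.
\end{proof}

\begin{thm} \label{thm:support}
Let $\Psi_1,\dots,\Psi_N$ be the embeddings in Theorem \ref{thm:sod}, in their semi-orthogonal order. Each $\Psi_i$ has a right adjoint $\Psi_i^R$, and
\[
\Sigma(\Psi_iM')=\Sigma(M'), \qquad \Sigma(\Psi_i^RM) \subset \Sigma(M)
\]
for all $M'$ and $M$. If $M \in D^b(\fM^m(v))$ has components $\Psi_1M_1,\dots,\Psi_NM_N$, then
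\[
\Sigma(M)=\Sigma(M_1) \cup \cdots \cup \Sigma(M_N).
\]
\end{thm}
\begin{proof}
Let $\Phi=p_{+*}(p_-^*(-) \otimes \mcP)$ be a functor from Theorem \ref{thm:quot} over $\fM_S(w(j))$, and let $(E_+,\phi_+) \in \SSupp(\Phi M')$. By Proposition \ref{prop:AG} (2), there is a point $z \in I$ over $E_+$ with
\[
(z,p_+^\sharp\phi_+) \in \SSupp(p_-^*M' \otimes \mcP) \subset \SSupp(p_-^*M').
\]
By Proposition \ref{prop:AG} (1), we have $p_+^\sharp\phi_+=p_-^\sharp\phi_-$ for some $(p_-(z),\phi_-) \in \SSupp(M')$. Lemma \ref{lem:residue} (1) now gives $\Sigma(\Phi M') \subset \Sigma(M')$. By (\ref{eq:adjoint}), the same argument with the signs exchanged shows that $\Phi^R$ does not enlarge $\Sigma$.

Each $\Psi_i$ is composed of such functors $\Phi$, of twists (\ref{eq:twist}), and of the identification in Lemma \ref{lem:residue} (2). So neither $\Psi_i$ nor $\Psi_i^R$ enlarges $\Sigma$. Since $\Psi_i^R\Psi_i \cong \id$, the functor $\Psi_i$ preserves $\Sigma$.

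The object $M$ is an iterated extension of the $\Psi_iM_i$, so $\Sigma(M) \subset \bigcup_i\Sigma(M_i)$. Conversely, $M_N=\Psi_N^RM$, so $\Sigma(M_N) \subset \Sigma(M)$. The cone $M''$ of $\Psi_NM_N \to M$ then satisfies $\Sigma(M'') \subset \Sigma(M)$, and $M_{N-1}=\Psi_{N-1}^RM''$. Continuing in this way gives $\Sigma(M_i) \subset \Sigma(M)$ for all $i$.
\end{proof}

\subsection{DT categories}
Let $\mcZ$ be any set of isomorphism classes of Higgs sheaves on $U$. The objects $M$ with $\Sigma(M) \subset \mcZ$ form a thick subcategory $\mcC_{\mcZ}(\fM) \subset D^b(\fM)$.

\begin{defin} \label{def:DT}
Take $b \geq H.c/r+(r-1)\max\{0,K_S.H\}$. Let $\mathrm{us}$ be the set of torsion-free Higgs sheaves on $U$ that are not slope semistable. We put
\begin{align*}
\DT_S(w) &\coloneqq D^b(\fM_S(w))/\mcC_{\mathrm{us}}(\fM_S(w)), \\
\DT^m(v) &\coloneqq D^b(\fM^m(v))/\mcC_{\mathrm{us}}(\fM^m(v)).
\end{align*}
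\end{defin}

These are Toda's $\bC^*$-equivariant DT categories of the stacks of slope semistable Higgs sheaves. In \cite[Section 3.2]{tod24}, one chooses a quasi-compact open derived stack of sheaves on the surface that contains all sheaves underlying semistable Higgs sheaves. One then divides its derived category by the objects with singular support in the unstable locus. The result is independent of the choice. Our stacks are valid choices by Lemma \ref{lem:bogomolov} (2).

The unstable locus is closed also on $\hatS$, although $f^*H$ is not ample. To see this, reduce to $m=0$ by Lemma \ref{lem:stabilize} and (\ref{eq:twist}). Multiply the Higgs fields by a fixed nonzero section of $\mcO(nf^*H-C)$, $n \gg 0$, and apply $f_*$. This gives a family of torsion-free $\omega_S(nH)$-valued Higgs sheaves on $S$ with the same saturated invariant subsheaves over $U$, and semistability is open in such a family.

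\begin{thm} \label{thm:DT}
For every $\mcZ$, the SOD of Theorem \ref{thm:sod} restricts to an SOD of the subcategories $\mcC_{\mcZ}$ and descends to an SOD of the quotients $D^b/\mcC_{\mcZ}$, with the same multiplicities. In particular, for $d \in \bZ$, $v=v(0,d)$, and $m \in \bZ \cup \{\infty\}$, there is a finite SOD
\[
\DT^m(v)=\left\langle
A^m_{r,d}(j)\mbox{-copies of } \DT_S(w(j)) \colon j \geq 0
\right\rangle.
\]
\end{thm}
\begin{proof}
The claim for $\mcC_{\mcZ}$ follows at once from Theorem \ref{thm:support}. By the same theorem, $\Psi_i$ and $\Psi_i^R$ preserve the subcategories $\mcC_{\mcZ}$, so they induce functors on the quotients. The units and counits descend too, so the induced functors are still adjoint. The unit $\id \to \Psi_i^R\Psi_i$ remains an isomorphism, and $\Psi_k^R\Psi_i=0$ remains true for $k>i$. Hence the induced functors are fully faithful with semi-orthogonal images. The images generate because they do so before taking the quotient. The last claim is the case $\mcZ=\mathrm{us}$.
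\end{proof}

\begin{rmk}
Taking for $\mcZ$ the Higgs sheaves with nilpotent field gives the blow-up formula for complexes with nilpotent singular support.
\end{rmk}

%=======================================================================
\section{Classical moduli spaces} \label{sec:classical}
\subsection{The coprime case}
In this subsection we assume that $\gcd(r,H.c)=1$.

We first remove the scalar automorphisms. Choose a point $x \in U$ and smooth curves $D_1 \in |(n+1)H|$, $D_2 \in |nH|$ contained in $U$. On each of our stacks, consider the line bundles with fibers
\[
\det(E|_x), \qquad \det R\Gamma(E|_{D_1}) \otimes \det R\Gamma(E|_{D_2})^{-1}.
\]
Scalars act on the first with weight $r$, and on the second with weight congruent to $H.c$ modulo $r$. Fix a tensor product of their powers with weight one. Its frame bundle $\fM^{\mathrm{rig}} \to \fM$ is isomorphic to the $\bC^*$-rigidification of $\fM$.

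This line bundle depends only on $E|_U$. Hence (\ref{eq:twist}) and Proposition \ref{prop:grass} hold for the stacks $\fM^{\mathrm{rig}}$. Moreover $\fM^{\mathrm{rig}} \to \fM$ is smooth, so it induces isomorphisms on the spaces $H^1(\bT)$, and Lemma \ref{lem:residue} still applies. Thus Theorems \ref{thm:sod} and \ref{thm:DT} hold for the rigidified stacks, with the same proofs. By Lemma \ref{lem:epsilon}, the case $m=\infty$ of the latter is a formula for the DT categories of the moduli {\it schemes} of Gieseker stable sheaves on $\Tot(\omega_{\hatS})$ and $\Tot(\omega_S)$.

Now take $b=H.c/r$. The classical truncations of $\fM_S(w)^{\mathrm{rig}}$ and $\fM^m(v)^{\mathrm{rig}}$ are the projective schemes $M_S(w)$ and $M^m(v)$. The {\it expected dimension} of $M_S(w(j))$ is
\[
e(j) \coloneqq \Delta(w)-2rj-(r^2-1)\chi(\mcO_S)+h^1(\mcO_S).
\]

\begin{thm} \label{thm:classical}
Suppose that $\gcd(r,H.c)=1$, and that $M_S(w(j))$ is empty or of dimension $e(j)$ for each $j \geq 0$. Let $d \in \bZ$, $v=v(0,d)$, and $m \in \bZ \cup \{\infty\}$. Then $M^m(v)$ is a local complete intersection, and
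\[
D^b(M^m(v))=\left\langle
A^m_{r,d}(j)\mbox{-copies of } D^b(M_S(w(j))) \colon j \geq 0
\right\rangle.
\]
\end{thm}
\begin{proof}
The determinant maps $\fN(j,k)^{\mathrm{rig}}$ to the derived Picard stack of $\hatS$, and its differential is the trace \cite{stv15}. Let $\mathbf{N}(j,k)$ be the base change to the classical Picard stack, which is smooth. Since the trace is split surjective, $\mathbf{N}(j,k)$ is a quasi-smooth derived scheme with traceless obstruction spaces $\Ext^2(E,E)_0$. Its truncation is $N(j,k) \coloneqq M^0(v(j,k))$. By Riemann--Roch and (\ref{eq:classes}), its virtual dimension is $e(j)-k(k+r)$.

In families, we have $\det(E(C))=(\det E)(rC)$, and (\ref{eq:triangle}) gives $\det E=(\det f^*F)(\rk(A)C)$. So both projections in Corollary \ref{cor:two} commute with the determinant, up to translation by a fixed line bundle. Consequently, Corollary \ref{cor:two} and Proposition \ref{prop:recursion} hold with $\mathbf{N}(j,k)$ and $\mathbf{N}(j,0)$ in place of $\fN(j,k)$ and $\fM_S(w(j))$. A quasi-smooth derived scheme whose truncation has dimension at most the virtual dimension is classical, and is a local complete intersection. It therefore remains to bound dimensions.

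For $k \geq 0$, let $\kappa(k)=\sum_{l=1}^k\lceil l/r \rceil$ be the least $n$ with $g_k(n) \neq 0$. This function is increasing, and $\kappa(k)=k+\kappa(\max\{0,k-r\})$. We claim that
\begin{equation} \label{eq:dim}
\dim N(j,k) \leq e(j)-k(k+r) \quad \mbox{whenever } k \geq 0,\ j+\kappa(k) \geq 0,
\end{equation}
where the empty scheme has dimension $-\infty$. We use descending induction on $j$. The scheme is empty for $j>j_0$, and the case $k=0$ is the hypothesis.

Let $k>0$. Let $X_h \subset M_S(w(j+k))$ be the locus where $\dim H^{-1}(F_o)=h$. The fibers of $N(j,k)$ over $X_h$ are the Grassmannians of $k$-dimensional quotients of $\bC^{r+h}$. So only the values $h \geq \max\{0,k-r\}$ matter, and for these $j+k+\kappa(h) \geq 0$. Since $X_h$ lies in the image of $N(j+k,h)$, the preimage of $X_h$ in $N(j,k)$ has dimension at most
\[
e(j+k)-h(h+r)+k(r+h-k)=e(j)-k(k+r)-h(r+h-k).
\]
This proves (\ref{eq:dim}).

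The bound (\ref{eq:dim}) applies to $(j,0)$ for $j \geq 0$. By the proof of Theorem \ref{thm:sod}, it also applies to the pair $(-t,d+mr)$ of (\ref{eq:reduce}), unless $d+mr<0$, in which case both sides of the SOD vanish. So all the derived schemes in the resulting SOD are classical. The case $m=\infty$ follows from Lemma \ref{lem:stabilize} as before.
\end{proof}

The hypothesis on dimensions holds whenever the groups $\Ext^2(F,F)_0$ vanish. This is the case if $r=1$, if $K_S.H<0$, or if $\omega_S \cong \mcO_S$. So Theorem \ref{thm:classical} contains (\ref{eq:koseki}).

\subsection{Counterexamples}

\begin{lem} \label{lem:smooth}
Let $Y$ be a projective scheme with an SOD $D^b(Y)=\langle \mcA_1,\dots,\mcA_N \rangle$. If each $\mcA_i$ is equivalent to the derived category of a smooth projective variety, then $Y$ is smooth.
\end{lem}
\begin{proof}
We show by descending induction on $i$ that $\mcA_i \subset \Perf(Y)$. Suppose that $\mcB \coloneqq \langle \mcA_{i+1},\dots,\mcA_N \rangle \subset \Perf(Y)$. Then $\mcB$ is Ext-finite and has an SOD into saturated categories, so it is saturated \cite[Section 2]{bk89}. That is, all covariant and contravariant cohomological functors of finite type on $\mcB$ are representable.

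Let $\omega_Y^\bullet$ be the dualizing complex, and put $\mcB' \coloneqq \mcB \otimes \omega_Y^\bullet$, which is equivalent to $\mcB$. By Serre duality, $\Hom(M,-)$ is of finite type on $\mcB'$ for every $M \in D^b(Y)$, and ${}^\perp\mcB'=\mcB^\perp$. Hence $\mcB'$ is left admissible, and $\mcB^\perp=\langle \mcA_1,\dots,\mcA_i \rangle$ is right admissible in $D^b(Y)$. So the inclusion of $\mcA_i$ into $D^b(Y)$ has a right adjoint. It follows that $\bigoplus_n\Ext^n(M,\mcO_y)$ is finite-dimensional for all $M \in \mcA_i$ and $y \in Y$, which means that $M$ is perfect.

We conclude that $D^b(Y)=\Perf(Y)$, so $Y$ is smooth.
\end{proof}

\begin{prop} \label{prop:counter1}
Let $\pi \colon S \to \bP^2$ be the cyclic triple cover branched along a smooth curve of degree $3n$, with $n \gg 0$. Put $H=\pi^*\mcO(1)$ and $w=(2,H,-5/2)$, so that $\gcd(r,H.c)=\gcd(2,3)=1$. Then $M_S(w)$ is a smooth threefold, $M_S(w(1))$ is a reduced point, $M_S(w(j))$ is empty for $j \geq 2$, and $M_{\hatS}(f^*w)$ is singular. Hence $D^b(M_{\hatS}(f^*w))$ has no finite SOD into copies of the categories $D^b(M_S(w(j)))$, $j \geq 0$.
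\end{prop}
\begin{proof}
We have $\pi_*\mcO_S=\mcO \oplus \mcO(-n) \oplus \mcO(-2n)$, $K_S=(2n-3)H$, and $\Delta(w)=13$. Put $V \coloneqq \pi^*(T_{\bP^2}(-1))$, which has Chern character $w(1)$. Finite pull-back preserves slope semistability \cite[Lemma 3.2.2]{hl10}, so $V$ is stable by coprimality. Since $T_{\bP^2}$ is rigid and $n \gg 0$, we have $\Ext^1(V,V)=0$. Also $\sEnd V \otimes \omega_S$ is globally generated.

{\it Step 1. If $G$ is a stable vector bundle with $\ch(G)=w(j)$, $j \geq 0$, then $G \cong V$.}

Let $\sigma$ generate the covering group. The scheme $S \times_{\bP^2} S$ is the union of three sections of the line bundle $\mcO_S(nH)$, namely the graphs of the powers of $\sigma$. Therefore $\pi^*\pi_*G$ has a filtration with stable factors $(\sigma^{i})^*G(-inH)$, $i=0,1,2$. Let $\mu_1 \geq \cdots \geq \mu_6$ be the Harder--Narasimhan slopes of $\pi_*G$, repeated according to rank, and put
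\[
(\nu_1,\dots,\nu_6) \coloneqq \left(\tfrac12,\ \tfrac12,\ \tfrac12-n,\ \tfrac12-n,\ \tfrac12-2n,\ \tfrac12-2n\right).
\]
The filtration shows that a subsheaf of $\pi_*G$ of rank $k$ has degree at most $\nu_1+\cdots+\nu_k$. By concavity, the numbers $\delta_k \coloneqq \sum_{l \leq k}(\nu_l-\mu_l)$ are nonnegative, and $\delta_6=0$. The filtration also gives
\[
\ch_2(\pi_*G)=\frac12\sum_k\nu_k^2-\frac{\Delta(G)}{4}.
\]
Bogomolov's inequality for the Harder--Narasimhan factors gives $\ch_2(\pi_*G) \leq \frac12\sum_k\mu_k^2$. Summing by parts, we get
\[
\frac{13}{2} \geq \sum_{k=1}^6(\nu_k^2-\mu_k^2)
=\sum_{k=1}^5\delta_k(\nu_k-\nu_{k+1}+\mu_k-\mu_{k+1}) \geq n\delta_2.
\]
As $60\delta_2 \in \bZ$, this forces $\delta_2=0$ when $n>390$. Then $\mu_1=\mu_2=1/2>\mu_3$.

So the maximal destabilizing subsheaf $G_0 \subset \pi_*G$ is stable of rank two and degree one. It is reflexive, hence locally free. The adjoint map $\pi^*G_0 \to G$ is a nonzero map between stable bundles of the same slope, so it is an isomorphism. Now $3c_2(G_0)=c_2(G) \leq 4$, and $c_2(G_0) \geq 1$ by Bogomolov's inequality. Thus $c_2(G_0)=1$. The only stable bundle on $\bP^2$ with these invariants is $T_{\bP^2}(-1)$.

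{\it Step 2. Tangent spaces.}

Apply Step 1 to double duals. We find that $M_S(w(j))$ is empty for $j \geq 2$, and that $M_S(w(1))$ is the reduced point $V$. The points of $M_S(w)$ are the kernels of the surjections $V \to \mcO_x$. They give a bijective morphism $\bP(V) \to M_S(w)$, so $M_S(w)$ is irreducible of dimension three.

Let $Z$ be $S$ or $\hatS$, and write $V$ also for $f^*V$. Let $E$ be the kernel of a surjection $V \to \mcO_x$ on $Z$. It is a point of $M_S(w)$ or $M_{\hatS}(f^*w)$. Both $E$ and $V$ are simple, $\Ext^1(V,V)=0$, and $\chi(E,E)=\chi(V,V)-4$. By Serre duality,
\[
\ext^1(E,E)=4-\big(\hom(V,V \otimes \omega_Z)-\hom(E,E \otimes \omega_Z)\big).
\]
The Higgs fields on $E$ are the Higgs fields on $V$ whose value at $x$ preserves the line $\ker(V|_x \to \bC)$.

If $Z=S$, this is exactly one linear condition, by global generation. So $\ext^1(E,E)=3$, and $M_S(w)$ is smooth. If $Z=\hatS$, then $f_*\omega_{\hatS}=\omega_S$. So all Higgs fields on $V$ come from $S$, and they vanish along $C$ as sections of $\sEnd V \otimes \omega_{\hatS}$. Hence $\ext^1(E,E)$ equals $3$ for $x \notin C$ and $4$ for $x \in C$. These sheaves form a connected family, so $M_{\hatS}(f^*w)$ is singular. The last claim follows from Lemma \ref{lem:smooth}.
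\end{proof}

\begin{prop} \label{prop:counter2}
Let $S=\bP^2$ and $w=(2,0,-1)$. For any polarization on $\hatS$, there is no Gieseker semistable sheaf with Chern character $f^*w$. On the other hand, $A^\infty_{2,0}(1)=4$, and $\mcO_S^{\oplus 2}$ is Gieseker semistable with Chern character $w(1)$. Hence, for $m=\infty$, the left hand side of (\ref{eq:koseki}) is zero and the right hand side is not.
\end{prop}
\begin{proof}
Suppose that $E$ is such a sheaf. Since $-K_{\hatS}$ is ample and $E$ is slope semistable of slope zero, $H^2(E)=\Hom(E,\omega_{\hatS})^\vee=0$. As $\chi(E)=1$, there is an embedding $\mcO_{\hatS} \subset E$. The reduced Hilbert polynomial of $\mcO_{\hatS}$ is larger than that of $E$, a contradiction. The value of $A^\infty_{2,0}(1)$ is the coefficient of $q$ in $\sum_{a \in \bZ}q^{a^2}\prod_{l \geq 1}(1-q^l)^{-2}$, which is $4$.
\end{proof}

\end{document}
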